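\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,parskip}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\dep}{dep}
\title{Depth and the distance problem of Erd\H{o}s and Davies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the number of distances in an isosceles-free planar set in terms
of its halfspace depth. If each of its $n$ points lies on the boundary of
a closed half-plane containing at most $k$ of the others, then the set
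determines $\gg n\min\{(n/k)^{1/2},(n/r_3(n))^c\}$ distances, where $r_3$
is Roth's function. This proves the Erd\H{o}s--Davies conjecture whenever
a positive proportion of the points have depth $o(n)$. In convex position
it determines the superlinear factor up to a constant power. For arbitrary
sets it gives $D(n,3,3)\ge(1+10^{-5})n$ for large $n$, and the same method
makes all three inequalities of the theorem of Pham and Shen explicit.
The conjecture remains open in general.
\end{abstract}
\tableofcontents

\section{Introduction}\label{sec:intro}

Must $n$ points of the plane, no three of which form an isosceles
triangle, determine many more than $n$ distances? This question of
Erd\H{o}s and Davies~\cite{E73} is Problem~657 in~\cite{Bloom}. Three
equally spaced collinear points count as isosceles. Let $D(n,3,3)$ be the
least number of distances that such a set can have. Looking from one point
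gives $D(n,3,3)\ge n-1$, and Erd\H{o}s~\cite{E86} conjectured that
$D(n,3,3)/n\to\infty$.

For collinear sets the question belongs to additive combinatorics. Let
$r_3(n)$ be the largest size of a subset of $\{1,\dots,n\}$ with no
three-term progression, and put $\Phi(n)=n/r_3(n)$. For large $n$,
\begin{equation}\label{eq:phi}
 \exp\bigl(c(\log n)^{1/9}\bigr)\le\Phi(n)\le\exp\bigl(C\sqrt{\log n}\bigr).
\end{equation}
The upper bound is Behrend's~\cite{Behrend}. The lower bound is the
refinement by Bloom and Sisask~\cite{BS} of the theorem of Kelley and
Meka~\cite{KM}, and it has since been sharpened by Raghavan~\cite{Rag}.
By an inequality of Ruzsa~\cite{Ruzsa}, collinear isosceles-free sets
have $\gg n\Phi(n)^{1/4}$ distances; see also Dumitrescu~\cite{Dum}.

For general sets, the best previous result is due to Pham and
Shen~\cite{PS}. They proved that $D(n,3,3)\ge(1+c)n$ for some $c>0$, and
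that the distances seen from any one point differ linearly, on average,
from those seen from the others. Their proof approximates the set by a
regular polygon, using a theorem of Pham, Tran, and Shen~\cite{PTS}, and
then takes a limit of shrinking annuli. It gives no value of $c$.
We replace the approximation by a condition on half-planes. The resulting
inequality is explicit, and it is superlinear for a large class of sets.

We use the terminology of~\cite{PS}. An isosceles-free set $P\subset\R^2$
is called \emph{proper}. We write $n=|P|$, $D(P)$ for the number of
positive distances in $P$, and
\[
 A_p=\{|p-x|:x\in P\setminus\{p\}\},\qquad
 \overline d_P(p)=\frac1n\sum_{q\in P}|A_p\setminus A_q|.
\]
The \emph{energy} $E(P)$ is the number of $(p,p',q,q')\in P^4$ with
$|p-p'|=|q-q'|>0$. A \emph{conic} is the real zero set of a nonzero
polynomial of degree at most two. Constants in $\ll$ and $\gg$ are absolute.

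The \emph{depth} $\dep_P(x)$ of $x\in P$, in the sense of
Tukey~\cite{Tukey}, is the least number of points of $P\setminus\{x\}$
in a closed half-plane whose boundary contains $x$. Put
$\dep(P)=\max_{x\in P}\dep_P(x)$. Thus $\dep(P)=0$ exactly when $P$ is in
\emph{convex position}, that is, when each point is a vertex of the
convex hull. Passing to a subset does not increase depths.

\begin{theorem}\label{th:depth}
There are absolute constants $c>0$ and $n_0$ such that every proper set
$P$ with $n\ge n_0$ points and $\dep(P)=k$ satisfies
\[
 D(P)\ge n-1+k\qquad\text{and}\qquad
 D(P)\ge n\cdot\min\left\{\frac1{300}\sqrt{\frac nk},\ \Phi(n)^c\right\}.
\]
When $k=0$, the first entry of the minimum is omitted.
\end{theorem}

One inequality is useful for large $k$ and the other for small $k$.
Together they give the first assertion of the next theorem, which is an
explicit form of \cite[Theorem~1.1]{PS}.

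\begin{theorem}\label{th:explicit}
If $n$ is sufficiently large, every proper $n$-point set $P$ satisfies,
for every $p\in P$,
\[
 D(P)\ge(1+10^{-5})n,\qquad \overline d_P(p)\ge10^{-8}n,\qquad
 E(P)\le(1-10^{-8})n^3.
\]
\end{theorem}

Theorem~\ref{th:depth} also proves the conjecture in the following cases.

\begin{corollary}\label{cor:shallow}
Fix $K,\delta>0$. If $n$ is large and $P$ is proper with $D(P)\le Kn$,
then at most $45(K^2\delta)^{1/3}n$ points of $P$ have depth at most
$\delta n$. In particular, $D(P_j)/|P_j|\to\infty$ for any proper sets
with $|P_j|\to\infty$ in which a fixed positive proportion of the points
have depth $o(|P_j|)$.
\end{corollary}

\begin{corollary}\label{cor:convex}
Let $D_{\rm conv}(n,3,3)$ be the least number of distances in a proper
$n$-point set in convex position. For large $n$,
\[
 n\Phi(n)^c\le D_{\rm conv}(n,3,3)\le4n\Phi(n)^2.
\]
In particular, $D_{\rm conv}(n,3,3)\ge n\exp(c'(\log n)^{1/9})$ for some
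$c'>0$.
\end{corollary}

The last corollary is a quantitative version, at a fixed thickness, of
the distinct-distance conclusion of \cite[Proposition~2.3]{PS}.

\begin{corollary}\label{cor:annulus}
Let $P$ be proper and $n\ge n_0$. Suppose that $\bigl||x|-1\bigr|\le h<1$
for all $x\in P$, and that each closed angular interval of length
$4\sqrt h$ contains the arguments of at most $\omega n$ points of $P$. Then
$D(P)\ge n\min\{\omega^{-1/2}/300,\Phi(n)^c\}$.
\end{corollary}

We do not prove the full conjecture: for sets whose points typically have
depth comparable to $n$, our bounds are only linear. We have also not
computed the thresholds for $n$.

The central step is Proposition~\ref{prop:shallow}. In a set of small
depth, a constant fraction of the points can be arranged in $N$ cells
along a monotone chain. Many pairs of equal segments then join the same
two cells. We bound the number of these pairs by counting intersections
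of lines, following Elekes and Sharir~\cite{ES} and Guth and
Katz~\cite{GK}. Two ideas here are taken from~\cite{PS}: to apply the
incidence bound to a small subfamily of the lines, and to choose, of the
two isometries between equal segments, the one that can have few matches.
The order on a convex curve has been used in a related way for distinct
angles by Konyagin, Passant, and Rudnev~\cite{KPR}, following Solymosi.
Our incidence bound is Koll\'ar's~\cite{Kollar}, with its constant reduced
from $29.1$ to $2.19$ by a classical genus estimate.

\paragraph{Organization.}
Section~\ref{sec:deduction} states three propositions and derives the
results above from them. The propositions are proved in
Section~\ref{sec:proofs}. Section~\ref{sec:examples} contains the upper
bound for convex position, and Section~\ref{sec:open} describes the
remaining case.

\section{Proof of the theorems from three propositions}\label{sec:deduction}

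The first proposition says that a deep point forces extra distances.

\begin{proposition}\label{prop:deep}
If $x,y$ are distinct points of a proper set $P$, then at least
$\dep_P(x)$ elements of $A_y$ exceed $|x-y|$. Consequently,
$D(P)\ge n-1+\dep(P)$.
\end{proposition}

The second excludes conics with many points.

\begin{proposition}\label{prop:conics}
Fix $\delta>0$, and let $P$ be proper with $n$ sufficiently large.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $D(P)\le n\Phi(n)^{1/10}$, then every conic contains at most
$2n\Phi(n)^{-1/10}$ points of $P$.
\item Let $T$ be a set of at most $n$ positive numbers. Suppose that at
most $10^{-8}n^2$ ordered pairs of distinct points of $P$ have distance
outside $T$. Then one can delete at most $2\cdot10^{-4}n$ points so that
every conic contains at most $\delta n$ of the remaining ones.
\end{enumerate}
\end{proposition}

The third treats sets of small depth.

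\begin{proposition}\label{prop:shallow}
There is an absolute constant $0<a\le1/400$ such that the following holds
for large $n$. Let $P$ be proper, and let $N$ be an integer with
\[
 81^2\le N\le\Phi(n)^a,\qquad 12N\dep(P)\le n.
\]
Suppose that every conic contains at most $aN^{-32}n$ points of $P$. If a
set $T$ contains the distances of all but at most $10^{-7}n^2$ pairs of
distinct points of $P$, then $|T|\ge n\sqrt N/81$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:depth}]
The first inequality is part of Proposition~\ref{prop:deep}. For the
second, write $\Phi=\Phi(n)$ and take $c=a/3$. We may assume that
$D(P)\le n\Phi^{1/10}$. Put
\[
 N=\bigl\lfloor\min\{n/(12k),\Phi^a\}\bigr\rfloor.
\]
If $N<81^2$ and $n$ is large, then $\sqrt{n/k}/300<0.94$, and the bound
$D(P)\ge n-1$ suffices. Otherwise, Proposition~\ref{prop:conics}(i) shows
that every conic contains at most $2n\Phi^{-1/10}\le aN^{-32}n$ points.
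Proposition~\ref{prop:shallow}, with $T$ the set of all distances, gives
$D(P)\ge n\sqrt N/81$. Rounding down changed $N$ by less than one percent,
and $81\sqrt{12/0.99}<300$. The inequality follows for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
If $\dep(P)\ge10^{-5}n+1$, the bound for $D(P)$ follows from the first
inequality of Theorem~\ref{th:depth}. Otherwise, the second inequality
gives $D(P)\ge1.05n$ for large $n$.

Next suppose that $\overline d_P(p)<10^{-8}n$. Put $T=A_p$ and
$w(x)=|A_x\setminus T|=|T\setminus A_x|$. Then $\sum_xw(x)<10^{-8}n^2$,
and this sum counts the ordered pairs with distance outside $T$.
Let $j=\lfloor n/150000\rfloor$. Call two points neighbors if their
distance is one of the $j$ largest elements of $T$. Each $x$ has between
$j-w(x)$ and $j$ neighbors. For large $n$, the set
$Y=\{y:w(y)>j/2\}$ satisfies
\[
 |Y|\le2\cdot10^{-8}n^2/j\le0.0031n.
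\]
At most $j|Y|/(j/2)=2|Y|$ points outside $Y$ have all their neighbors in
$Y$. Every other point $x\notin Y$ has a neighbor $y\notin Y$, and
Proposition~\ref{prop:deep} gives
\[
 \dep_P(x)\le j+w(y)\le3j/2\le10^{-5}n.
\]

Set $N=8100$. Delete the at most $3|Y|$ exceptional points, together with
the points supplied by Proposition~\ref{prop:conics}(ii) for
$\delta=aN^{-32}/2$. The remaining set $P'$ has at least $0.99n$ points,
and $12N\dep(P')\le0.972n$. Proposition~\ref{prop:shallow} applies to $P'$
and $T$, and gives $|T|\ge\frac{90}{81}|P'|\ge1.1n$. This contradicts
$|T|=n-1$.

Finally, properness gives
$E(P)=\sum_{p,q}|A_p\cap A_q|=n^2(n-1)-n\sum_p\overline d_P(p)$,
so the energy bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shallow}]
Suppose that $\alpha n$ points have depth at most $\delta n$, where
$\alpha>45(K^2\delta)^{1/3}$. Applying Theorem~\ref{th:depth} to these
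points gives
\[
 K\ge\alpha\min\bigl\{\sqrt{\alpha/\delta}/300,\ \Phi(\alpha n)^c\bigr\}.
\]
The second entry tends to infinity, so $\alpha^3\le300^2K^2\delta$ for
large $n$. This is impossible, since $300^2<45^3$. The last assertion
follows by taking $\delta$ small in terms of $K$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:convex} and~\ref{cor:annulus}]
The lower bound in Corollary~\ref{cor:convex} is the case $k=0$ of
Theorem~\ref{th:depth}. The upper bound is Lemma~\ref{lem:example} below.

For Corollary~\ref{cor:annulus}, let $x,z\in P$ satisfy
$(z-x)\cdot x\ge0$, and let $\gamma$ be the angle between them. Then
$\cos\gamma\ge(1-h)/(1+h)$, so $\tan^2(\gamma/2)\le h$ and
$\gamma\le2\sqrt h$. Hence $\dep(P)\le\omega n$, and
Theorem~\ref{th:depth} applies.
\end{proof}

\section{Proofs of the three propositions}\label{sec:proofs}

Throughout this section, $n$ is large and $\Phi=\Phi(n)$.
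By~\eqref{eq:phi}, $\Phi\to\infty$ and $\Phi=n^{o(1)}$.

\begin{proof}[Proof of Proposition~\ref{prop:deep}]
The half-plane $(z-x)\cdot(x-y)\ge0$ contains at least $\dep_P(x)$ points
$z\in P\setminus\{x\}$. Each of them satisfies
$|z-y|^2\ge|z-x|^2+|x-y|^2>|x-y|^2$, and their distances from $y$ are
distinct by properness. If $y$ is the point farthest from $x$, none of
these distances belongs to $A_x$. Thus $D(P)\ge n-1+\dep_P(x)$.
\end{proof}

\subsection{Additive energy and conics}

Ruzsa~\cite{Ruzsa} proved that a finite set $B$ of integers with no
three-term progression satisfies $|B-B|\gg\Phi(|B|)^{1/4}|B|$. The same
holds in $\R^2$, since every finite subset is Freiman isomorphic to a set
of integers. As $r_3$ is nondecreasing, we obtain
\begin{equation}\label{eq:ruzsa}
 |B-B|\gg(\Phi|B|/n)^{1/4}|B|\qquad(|B|\le n).
\end{equation}

Let $E_+(P)$ count the solutions of $p-p'=q-q'$ in $P$, and write
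$E_+(P)=n^3/K$. The Balog--Szemer\'edi--Gowers theorem~\cite{TV} gives
$B\subset P$ with $|B|\gg K^{-C}n$ and $|B-B|\ll K^C|B|$. A proper set has
no three-term progression, so~\eqref{eq:ruzsa} yields $\Phi\ll K^{5C}$.
Thus there is an absolute $c_1>0$ such that every proper set satisfies
\begin{equation}\label{eq:additive}
 E_+(P)\ll n^3\Phi^{-c_1}.
\end{equation}

We will use three known results on curves.
\begin{enumerate}[label=(\alph*)]
\item Any $m$ points on an irreducible conic that is neither a line nor a
circle determine $\gg m^{4/3}$ distances (Pach and de Zeeuw~\cite{PdZ}).
\item If $P$ is proper and $B\subset P$ lies on an ellipse, parabola, or
hyperbola, circles included, then $|p-x|=|q-y|$ has $o(n^3)$ solutions with
$p,q\in P$ and $x,y\in B$, uniformly in the conic
\cite[Theorem~3.8]{PS}.
\item If $\lambda\notin\{0,\pm1\}$ and $X,Y,Z\subset\R$ have size at most
$n$, then $x^2+y^2-2\lambda xy\in Z$ for $o(n^2)$ pairs
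$(x,y)\in X\times Y$, uniformly in $\lambda$. This is a case of the
Elekes--R\'onyai theorem~\cite{ER,RSS}, as the polynomial has neither of
the forms $f(g(x)+h(y))$ and $f(g(x)h(y))$.
\end{enumerate}
Only (a) is needed for Theorem~\ref{th:depth}.

\begin{proof}[Proof of Proposition~\ref{prop:conics}]
For (i), let $B\subset P$ have at least $n\Phi^{-1/10}$ points. If $B$ is
collinear, then~\eqref{eq:ruzsa} gives $D(B)\gg n\Phi^{1/8}$. If $B$ lies
on a circle, half of its points lie on a half-open semicircle. Their
arguments contain no three-term progression, and a chord length determines
the absolute difference of the arguments. So again
$D(B)\gg n\Phi^{1/8}$. If $B$ lies on another ellipse, parabola, or
hyperbola, then (a) gives $D(B)\gg n^{5/4}$. Each case contradicts the
hypothesis. Every other conic is covered by two lines, which proves (i).

For (ii), repeatedly delete the remaining points on a line, ellipse,
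parabola, or hyperbola that contains at least $\delta n/2$ of them. This
stops after at most $2/\delta$ steps, and then every conic contains at most
$\delta n$ remaining points. Let $\alpha n$ points be deleted on lines and
$\beta n$ on the other curves.

If $B$ is deleted at a step of the second kind, then (b) and the
Cauchy--Schwarz inequality show that only $o(n^2)$ pairs in $P\times B$
have distance in $T$. Hence $\beta\le10^{-8}+o(1)$.

Now consider two deleted lines that are not orthogonal, possibly the same
line. Only $o(n^2)$ pairs of points on them have distance in $T$. For
nonparallel lines this is (c). For parallel or equal lines, a distance
determines the difference vector up to two choices, so the number of pairs
is at most $(2|T|E_+(P))^{1/2}=o(n^2)$. Assign each of the $\alpha n$
points to the line on which it was deleted. The graph joining points
assigned to orthogonal lines is bipartite, so it accounts for at most half
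of the ordered pairs. Therefore $\alpha^2/2\le10^{-8}+o(1)$, and
$\alpha+\beta\le2\cdot10^{-4}$ for large $n$.
\end{proof}

\subsection{A bound for rich isometries}

A \emph{match} of an isometry $g$ is a point $p\in P$ with $gp\in P$. The
next lemma is a variant of \cite[Theorem~3.4]{PS} with polynomial
dependence on the proportion of matches. We identify $\R^2$ with $\C$ and
work in the affine group, as do Mansfield and Passant~\cite{MP}.

We need the following consequence of a theorem of Petridis, Roche-Newton,
Rudnev, and Warren \cite[Theorem~2.1]{PRRW}. Let $S$ be a finite set of
invertible maps $z\mapsto vz+\gamma$, viewed as points
$(v,\gamma)\in\C^2$. If at most $b$ of them lie on any complex line, then
\begin{equation}\label{eq:affine}
 |\{(g,h,g',h')\in S^4:g^{-1}h=g'^{-1}h'\}|\ll b^{1/2}|S|^{5/2}+b|S|^2.
\end{equation}

\begin{lemma}\label{lem:rich}
There is an absolute $0<c_0\le10^{-6}$ with the following property. Let
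$P$ be proper and $\Phi^{-c_0}\le\sigma\le c_0$. If every circle contains
at most $\sigma^{21}n$ points of $P$, then fewer than $\sigma n$
orientation-preserving isometries have at least $\sigma n$ matches.
\end{lemma}

\begin{proof}
Suppose that $S$ is a set of $s=\lceil\sigma n\rceil$ such isometries. We
begin as in~\cite{PS}. By the Cauchy--Schwarz inequality,
$\sum_{g,h\in S}|gP\cap hP|\ge\sigma^2ns^2$. Hence $g^{-1}h$ has at least
$\sigma^2n/2$ matches for at least $\sigma^2s^2/2$ pairs $(g,h)$. An
orientation-preserving isometry with that many matches accounts for at
least $\sigma^4n^2/8$ of the quadruples counted by $E(P)\le n^3$, and each
quadruple determines the isometry. So these quotients take at most
$8\sigma^{-4}n$ values. The left side of~\eqref{eq:affine} is therefore at
least $\sigma^8s^4/(32n)\ge\sigma^9s^3/32$. It follows that some
$S'\subset S$ with $|S'|\gg\sigma^{19}n$ lies on a complex line.

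If $v$ is constant on this line, then $q-vp=q'-vp'$ has at least
$|S'|\sigma^2n^2\gg\sigma^{21}n^3$ solutions in $P$. By the
Cauchy--Schwarz inequality, it has at most $E_+(P)$ solutions. This
contradicts~\eqref{eq:additive} if $c_0<c_1/21$.

Otherwise, there are $w,w'\in\C$ with $g(w)=w'$ for all $g\in S'$. Each
$g\in S'$ has at least $\sigma n-1$ matches $p\ne w$, and the pair $(p,gp)$
determines $g$. Thus some $p\ne w$ has $\gg\sigma^{20}n$ distinct images
in $P$. They lie on the circle of radius $|p-w|$ about $w'$, which
contradicts the hypothesis if $c_0$ is small.
\end{proof}

\subsection{Intersections of lines}

For a set $\cL$ of lines in $\mathbb P^3(\C)$, put
$I(\cL)=\sum_x(r(x)-1)$, where $r(x)$ is the number of lines through $x$
and the sum is over intersection points. The following is Halphen's genus
bound for a union of lines. The proof uses the numerical character of
Gruson and Peskine~\cite{GP}; we include it because the curve is reducible.

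\begin{lemma}\label{lem:genus}
If a set $\cL$ of $L$ lines lies on an irreducible surface of degree $d$,
then
\[
 I(\cL)\le\frac L2\left(\frac Ld+d\right).
\]
\end{lemma}

\begin{proof}
Choose general affine coordinates $(u,x,y)$. All intersection points are
then finite, and each line has a parametrization
$u\mapsto(u,\xi_\ell(u))$ with $\xi_\ell$ affine. By Bertini's theorem,
the $L$ distinct points $\xi_\ell(0)$ lie on an irreducible curve $f=0$ of
degree $d$, and we may take $f$ monic of degree $d$ in $x$.

Let $H(j)$ be the dimension of the space of functions on these points
given by polynomials of degree at most $j$. Choose polynomials
$\phi_1,\dots,\phi_L$ that give a basis of all functions on the points,
with $H(j)$ of them of degree at most $j$ for each $j$. Then
$\det(\phi_i(\xi_\ell(u)))_{i,\ell}$ is a nonzero polynomial in $u$ of
degree at most $\sum_i\deg\phi_i$. Lines through a common point give equal
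columns at the corresponding value of $u$, and the order of vanishing of a
determinant is at least its corank. Hence
\begin{equation}\label{eq:det}
 I(\cL)\le\sum_i\deg\phi_i=\sum_{j\ge0}(L-H(j)).
\end{equation}

The domain $A=\C[x,y]/(f)$ is free over $\C[y]$, with basis
$1,x,\dots,x^{d-1}$. Filter it by total degree. The ideal of our $L$
points in $A$ is also free of rank $d$. Choose a basis $b_0,\dots,b_{d-1}$
of this ideal whose degrees $n_0\le\dots\le n_{d-1}$ have the least
possible sum. Then
\[
 \deg\sum_ic_i(y)b_i=\max_i(\deg c_i+n_i),
\]
because a cancellation of leading terms would allow us to lower the degree
of the last basis element involved in it.

We claim that $n_{i+1}\le n_i+1$. Otherwise $xb_0,\dots,xb_i$ would be
$\C[y]$-combinations of $b_0,\dots,b_i$. The $\C(y)$-span of
$b_0,\dots,b_i$ would then be a nonzero proper ideal of the field
$\C(y)[x]/(f)$, which is impossible.

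Counting dimensions gives
$H(j)=\sum_{i=0}^{d-1}\bigl((j+1-i)_+-(j+1-n_i)_+\bigr)$. Consequently,
\[
 L=\sum_i(n_i-i),\qquad
 \sum_{j\ge0}(L-H(j))=\sum_i\left(\binom{n_i}2-\binom i2\right)
 \le\frac12\sum_i(n_i^2-i^2).
\]
By the claim, $|n_i-n_{i'}|\le|i-i'|$, so the variance of the numbers $n_i$
is at most that of the numbers $i$. Their means are $L/d+(d-1)/2$ and
$(d-1)/2$. Thus $\sum_i(n_i^2-i^2)\le L(L/d+d-1)$, and the lemma follows
from~\eqref{eq:det}.
\end{proof}

We also use two classical facts; see \cite[Sections~1--2]{Kollar}. An
irreducible surface of degree $d$ that is not ruled contains at most
$11d^2$ lines. A set $\cL$ of $L$ lines on an irreducible ruled surface of
degree $d\ge3$ satisfies $I(\cL)\le Ld/2+2L$. The decomposition in the next
proof is Koll\'ar's.

\begin{lemma}\label{lem:lines}
Every set $\cL$ of $L$ lines in $\mathbb P^3(\C)$ has disjoint subsets
$\cL_\alpha$, each lying on a plane or an irreducible quadric, such that
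\[
 I(\cL)\le2.19L^{3/2}+2L+\sum_\alpha I(\cL_\alpha).
\]
\end{lemma}

\begin{proof}
Any $m\ge1$ lines lie on a surface of degree at most $\sqrt{6m}$, by a
dimension count. Take a surface of least degree $d$ containing $\cL$.
Order its irreducible components $S_1,S_2,\dots$ greedily: at each step,
choose the component that maximizes the number of unassigned lines on it
divided by its degree, and assign these lines to it. Write $\cL_i$ for the
lines assigned to $S_i$, with $L_i=|\cL_i|$ and $d_i=\deg S_i$. The ratios
$L_i/d_i$ are nonincreasing.

For $i<j$, a line of $\cL_j$ meets $S_i$ in at most $d_i$ points. Therefore
\[
 I(\cL)-\sum_iI(\cL_i)\le\sum_{i<j}d_iL_j
 \le\frac12\sum_{i\ne j}d_iL_j=\frac{Ld}2-\frac12\sum_iL_id_i.
\]
Let $\rho$ be the largest ratio $L_i/d_i$ among the components that are
not ruled, or zero if there are none. Lemma~\ref{lem:genus} and the bound
for ruled surfaces give
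\[
 I(\cL)\le\frac L2(d+\rho)+2L+\sum_{d_i\le2}I(\cL_i).
\]
It remains to show that $d+\rho\le4.38\sqrt L$. This is clear if
$\rho\le\sqrt L$. Otherwise, let $S_i$ attain $\rho$. Since
$L_i\le11d_i^2$, the number $\tau=\rho/\sqrt{L_i}$ lies in $[1,\sqrt{11}]$.
Hence $\rho+d_i=(\tau+1/\tau)\sqrt{L_i}\le12\sqrt{L_i/11}$. The minimality
of $d$ gives $d\le d_i+\sqrt{6(L-L_i)}$. By the Cauchy--Schwarz inequality,
\[
 d+\rho\le\sqrt{144/11+6}\,\sqrt L<4.38\sqrt L.\qedhere
\]
\end{proof}

\subsection{Sets of small depth}

We now prove Proposition~\ref{prop:shallow}. Put
\[
 k=\dep(P),\qquad m=\lfloor n/(6N)\rfloor,\qquad \sigma=c_0N^{-3/2}.
\]
Then $m\ge2k$ and $N(m+k)\le n/4$. Also, $Nm\ge n/6.001$ and
$\sigma n\ge2$ for large $n$. Take $a=c_0^{21}$. The hypotheses of
Lemma~\ref{lem:rich} then hold, and every conic contains at most
$\sigma n$ points of $P$.

\subsubsection{A chain of cells}

For each $x\in P$, choose $e_x\ne0$ such that the half-plane
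$H_x=\{z:(z-x)\cdot e_x\ge0\}$ contains at most $k$ other points of $P$.
Choose orthogonal axes so that no two points share a coordinate. After
reversing axes if necessary, at least $n/4$ points $x$ have $e_x$ in the
closed first quadrant. For such an $x$, every point above and to the right
of $x$ lies in $H_x$.

List these points from left to right, and take $N$ consecutive blocks of
$m+k$ points. In any block after the first, at most $k$ points are higher
than the lowest point $x$ of the earlier blocks, since all such points lie
in $H_x$. Discard them, and keep exactly $m$ points from each block. We
obtain cells $Q_1,\dots,Q_N$ such that
\begin{equation}\label{eq:chain}
 \text{for $i<j$, each point of $Q_j$ is below and to the right of each
 point of $Q_i$.}
\end{equation}

Let $\cQ$ be the set of quadruples $(p,p',q,q')$ such that
$|p-p'|=|q-q'|$ and, for some $i<j$, we have $p,q\in Q_i$ and
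$p',q'\in Q_j$.

\begin{lemma}\label{lem:lower}
We have $|T|\,|\cQ|\ge0.1665N^3m^4$.
\end{lemma}

\begin{proof}
Let $\ell_s$ be the number of pairs $i<j$ with $i+j=s$. Two different pairs
with the same sum are nested, say $i<i'<j'<j$. By~\eqref{eq:chain}, every
segment from $Q_i$ to $Q_j$ is then longer than every segment from $Q_{i'}$
to $Q_{j'}$. Thus equal segments with the same index sum join the same two
cells.

There are $\ell_sm^2$ segments with index sum $s$. Suppose that $b_s$ of
them have length outside $T$. By the Cauchy--Schwarz inequality and
$2\ell_s\le N$,
\[
 |T|\,|\cQ|\ge\sum_s(\ell_sm^2-b_s)^2\ge m^4\sum_s\ell_s^2-Nm^2\sum_sb_s.
\]
For $2\le s\le2N$ we have $2\ell_s\ge\min\{s-2,2N-s\}$, so
$\sum_s\ell_s^2\ge(N-1)^3/6$. Moreover,
$\sum_sb_s\le10^{-7}n^2\le5\cdot10^{-6}N^2m^2$. The lemma follows, since
$N\ge6561$.
\end{proof}

\subsubsection{Orientation-reversing isometries}

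For an orientation-reversing isometry $f$, let $M_f$ be the set of points
$p$ such that $p$ and $f(p)$ lie in the same cell. Put $\kappa_f=|M_f|$.
All sums below are over those $f$ with $\kappa_f\ge2$.

\begin{lemma}\label{lem:orientation}
We have $|\cQ|\le\sum_f(\kappa_f-1)+4Nm^3$.
\end{lemma}

\begin{proof}
Each quadruple in $\cQ$ determines an orientation-reversing $f$ with
$f(p)=q$ and $f(p')=q'$. Hence $|\cQ|\le\sum_f\binom{\kappa_f}2$.

Call a pair $\{x,z\}$ of points of the cells \emph{clear} if they lie in
different cells, $z\notin H_x$, and $x\notin H_z$. At most
$N\binom m2+Nmk\le Nm^2$ pairs are not clear.

Suppose that $x,y,z$ are pairwise clear and lie in cells of increasing
index. We claim that they are oriented clockwise. By~\eqref{eq:chain},
$x-y=(-s_1,t_1)$ and $z-y=(s_2,-t_2)$, with all four parameters positive.
Write $e_y=(e_1,e_2)$. Since $x,z\notin H_y$, we have
\[
 0\le t_1e_2<s_1e_1,\qquad 0\le s_2e_1<t_2e_2.
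\]
Multiplying gives $t_1s_2<s_1t_2$, that is, $\det(y-x,z-y)<0$. This proves
the claim.

Join $p,p'\in M_f$ when both $\{p,p'\}$ and $\{f(p),f(p')\}$ are clear.
This graph has no triangle: by the claim, a triangle and its image would
have the same orientation. Let $b_f$ be the number of nonadjacent pairs.
Mantel's theorem gives $\binom{\kappa_f}2-b_f\le\kappa_f^2/4$, and therefore
\[
 \binom{\kappa_f}2\le\frac{\kappa_f}2+2b_f\le\kappa_f-1+2b_f.
\]
A given pair $\{p,p'\}$ lies in $M_f$ for at most $m$ isometries $f$.
Indeed, there are $m$ choices for $f(p)$, properness then determines
$f(p')$, and the two images determine $f$. The same applies to a given
image pair, by considering $f^{-1}$. Hence $\sum_fb_f\le2Nm^3$, which
proves the lemma.
\end{proof}

\subsubsection{Counting the isometries}

For $p,q\in\C$, define the complex line
\[
 \ell_{p,q}=\{(u,\ q-u\bar p,\ p-u\bar q):u\in\C\}\subset\C^3.
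\]
Different pairs give different lines, no two of which are parallel. Two
such lines meet exactly when $q-q'=u(\bar p-\bar p')$ and
$p-p'=u(\bar q-\bar q')$ for some $u$. Thus, in $\mathbb P^3(\C)$,
\begin{equation}\label{eq:meet}
 \ell_{p,q}\text{ meets }\ell_{p',q'}\quad\Longleftrightarrow\quad
 |p-p'|=|q-q'|.
\end{equation}
If $f(z)=u\bar z+\beta$ with $|u|=1$, and $f(p)=q$, then $\ell_{p,q}$
passes through $(u,\beta,-u\bar\beta)$.

Let $\cL$ consist of the $L=Nm^2$ lines $\ell_{p,q}$ with $p$ and $q$ in
the same cell. The last observation gives $\sum_f(\kappa_f-1)\le I(\cL)$.

\begin{lemma}\label{lem:upper}
We have $I(\cL)\le2.191L^{3/2}$.
\end{lemma}

\begin{proof}
We estimate the terms $I(\cL_\alpha)$ in Lemma~\ref{lem:lines}. Write
$L_\alpha=|\cL_\alpha|$.

\emph{Planes.} If $\cL_\alpha$ lies in a plane, then by~\eqref{eq:meet}
its pairs $(p,q)$ define a distance-preserving map. This map extends to an
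isometry $g$. If $g$ reverses orientation, the lines are concurrent and
$I(\cL_\alpha)\le L_\alpha$. If $L_\alpha<\sigma n$, then
$I(\cL_\alpha)\le\sigma nL_\alpha$. In the remaining case, $g$ is one of
the fewer than $\sigma n$ isometries in Lemma~\ref{lem:rich}. The sets
belonging to one such $g$ have at most $n$ lines altogether, so they
contribute at most $n^2$.

\emph{Quadrics.} We show that $I(\cL_\alpha)\le\sigma nL_\alpha$. On a
cone, all lines pass through the vertex and the bound is immediate. On a
smooth quadric, $I(\cL_\alpha)$ is the product of the numbers of lines
from the two rulings. We may assume that one ruling contains three of our
lines, say $\ell_{p_i,q_i}$ for $i=1,2,3$. They are pairwise skew, so
\[
 \Delta_{ij}=|p_i-p_j|^2-|q_i-q_j|^2\ne0\qquad(i\ne j).
\]
Each line $\ell_{p,q}$ in the other ruling satisfies
\begin{equation}\label{eq:three}
 |p-p_i|^2=|q-q_i|^2\qquad(i=1,2,3).
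\end{equation}
By properness, $p$ determines $q$. It therefore suffices to show that all
these points $p$ lie on one conic.

If $q_1,q_2,q_3$ are affinely independent, subtracting the equations gives
$q=\psi(p)$ for a real affine map $\psi$. The first equation then has
degree at most two in $p$. If it held identically, all three would. Taking
$p=p_1$ would give $\psi(p_1)=q_1$ and then $\Delta_{12}=0$, a
contradiction.

Otherwise, choose real $\lambda_i$, not all zero, with $\sum\lambda_i=0$
and $\sum\lambda_iq_i=0$. The sum $\sum\lambda_i|q-q_i|^2$ is a constant
$C$, independent of $q$. So~\eqref{eq:three} gives
$\sum\lambda_i|p-p_i|^2=C$, an equation of degree at most one in $p$. If
it held identically, taking $p=p_j$ and $q=q_j$ would give
$\sum_i\lambda_i\Delta_{ij}=0$ for every $j$. This is impossible, because
$\det(\Delta_{ij})=2\Delta_{12}\Delta_{13}\Delta_{23}\ne0$.

Adding the contributions, and using $L\le n^2/2$ and $n\le7Nm$, we obtain
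\[
 2L+\sum_\alpha I(\cL_\alpha)\le2\sigma nL+\sigma n^3\le2\sigma n^3
 \le686c_0L^{3/2}\le0.001L^{3/2}.
\]
The result now follows from Lemma~\ref{lem:lines}.
\end{proof}

\begin{proof}[Conclusion of the proof of Proposition~\ref{prop:shallow}]
Since $\sqrt N\ge81$, Lemmas~\ref{lem:orientation} and~\ref{lem:upper} give
\[
 |\cQ|\le\left(2.191+\frac4{\sqrt N}\right)N^{3/2}m^3\le2.241N^{3/2}m^3.
\]
Comparing this with Lemma~\ref{lem:lower}, we find that
\[
 |T|\ge\frac{0.1665}{2.241}\,\sqrt N\cdot Nm
 \ge\frac{0.1665}{2.241\cdot6.001}\,n\sqrt N\ge\frac{n\sqrt N}{81}.\qedhere
\]
\end{proof}

\section{Sharpness of Theorem~\ref{th:depth}}\label{sec:examples}

Properness cannot be dropped, since a regular $n$-gon has depth zero and
only $\lfloor n/2\rfloor$ distances. The term $\Phi(n)^c$ is necessary
apart from the value of $c$. This is shown by the standard construction on
a circle, which also appears in~\cite{PS}.

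\begin{lemma}\label{lem:example}
For large $n$, there is a proper $n$-point set in convex position with at
most $4n\Phi(n)^2$ distances.
\end{lemma}

\begin{proof}
Let $A\subset\{0,\dots,n-1\}$ be progression-free with $|A|=r_3(n)$. The
set $B=A+2nA$ is progression-free, lies in $[0,2n^2)$, and has
$n^2/\Phi(n)^2$ elements. Put $\ell=\lceil4n\Phi(n)^2\rceil$, so that
$\ell\le2n^2$ for large $n$. At most $4n^2/\ell$ intervals of $\ell$
consecutive integers cover $B$. One of them therefore contains an
$n$-element subset $B'$ of $B$.

Take the points $e^{\pi ib/\ell}$ with $b\in B'$. They lie on an arc
shorter than a semicircle, so the distance between two of them is a
strictly increasing function of $|b-b'|$. An isosceles triangle would give
a progression in $B'$, and there are at most $\ell-1$ distances.
\end{proof}

We do not know whether the term $\sqrt{n/k}$ can be improved. The full
conjecture predicts that the dependence on $k$ can be removed altogether.

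\section{An open question on deep sets}\label{sec:open}

By Corollary~\ref{cor:shallow}, any counterexample to the conjecture has
depth comparable to $n$ at almost all of its points. The simplest case
that we cannot treat is the following.

\textbf{Question.} Let $P_j$ be proper sets whose normalized counting
measures converge to the uniform measure on a disk. Must
$D(P_j)/|P_j|$ tend to infinity?

Such sets have depth $(\frac12+o(1))|P_j|$, so Theorem~\ref{th:depth} gives
only the ratio $\frac32-o(1)$. Our argument gains a factor $\sqrt N$
because, along a chain, each distance occurs between $O(N)$ pairs of
cells. If a disk is divided into $N$ squares, a distance can occur between
about $N^{3/2}$ pairs of cells, and this cancels the gain exactly.

\end{document}
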